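\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\NG}{N_{G,\vec l}}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{demo}{\par\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}

\begin{document}

\title{The Density of Topological Resonances\\ on Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a metric graph obtained by attaching leads to a set $V_0$ of vertices of a finite graph $\Gamma$. The resonances of its Kirchhoff Laplacian lie in a strip below the real axis, and their counting function grows at most linearly \cite{DP11}. Let $\NG(\eps)$ be the density of those within distance $\eps$ of the axis. Gnutzmann, Schanz and Smilansky \cite{GSS13} called these resonances topological and predicted that they obey a power law. The best rigorous result we know is due to Colin de Verdi\`ere and Truc \cite{CT18} (the notation is recalled in Section \ref{sec:main}):

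\begin{theo}
If $G$ is of type II and $\vec l$ is irrational, then $\NG(\eps)\geq C\eps^{d(G)/2}$ for small $\eps$, with $C>0$. Moreover $d(G)\leq g(G)-1$.
\end{theo}

They treated several examples and conjectured that, in general,
\begin{align}
\NG(\eps)&\sim C\eps^{d(G)/2}, \label{conj1}\\
d(G)&=\min(g(G)-1,\#V_0). \label{conj2}
\end{align}
Their main open problem is an upper bound for $\NG$. We have found no such bound in related work, which concerns the perturbation of one embedded eigenvalue \cite{LZ16}, large graphs \cite{In20}, or the strata of the determinant manifold of a tree \cite{Ch24}.

This paper settles the conjecture. For every graph of type II, we prove that \eqref{conj1} holds after multiplication by an integer power of $|\log\eps|$, and we compute $d(G)$. Neither \eqref{conj1} nor \eqref{conj2} is true as stated. Every power of the logarithm occurs, and a logarithm is already present for the tetrahedron with leads at two vertices. In \eqref{conj2}, $\#V_0$ must be replaced by the size of a minimal vertex cut. The idea of this cut belongs to \cite{GSS13}, where the resulting exponent is conjectured. (It is stated there for intensities at real energies, which shifts it by one.)

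We use the ergodic method of \cite{BG00,CdV15} and the framework of \cite{CT18}. The main new ingredient is an upper bound obtained from acyclic orientations of the graph.

\section{Main results}\label{sec:main}

Let $\Gamma=(V,E)$ be a finite connected graph with $n$ edges. Loops and multiple edges are allowed; the graph is {\it simple} if there are none. We obtain $G$ by attaching at least one lead to each vertex of a nonempty set $V_0$. As usual, no vertex has degree $2$ in $G$. A {\it leaf} is a vertex of degree $1$ in $G$, and its edge is {\it pendant}.

A {\it circuit} is a cycle or a path joining two leaves, and $G$ is of {\it type II} if it has a circuit. The other graphs have a strip free of resonances \cite{CT18}. Let $g(G)$ be the least number of edges of a circuit, and let $g_0\leq\infty$ be the girth of $\Gamma$.

Put $T^E=(\R/2\pi\Z)^E$. Let $W_G\subset T^E$ be the set of lengths, modulo $2\pi$, for which $\Gamma$ has an eigenfunction of eigenvalue $1$ vanishing on $V_0$. Let $W_G^o$ be the part where this function is unique up to a factor. These sets are semi-algebraic, and
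\[ d(G):=n-1-\dim W_G^o .\]
The vector of lengths $\vec l$ is {\it irrational} if its coordinates are independent over $\Z$. For such a vector we put
\[ \NG(\eps):=\lim_{K\to\infty}\frac1K\,\#\{\text{resonances }\sigma+i\tau \mid 0\leq\sigma\leq K,\ -\eps\leq\tau\leq0\}. \]
The limit exists by Proposition \ref{prop:shape}.

\begin{defi}
Let $X\subset E$ be nonempty, with vertex set $V(X)$. Its boundary $\pa X$ is the set of vertices of $X$ which carry a lead or an edge not in $X$. The set $X$ is admissible if every vertex of $\pa X$ has degree at least $2$ in $X$. We put
\[ \kappa=\kappa(G):=\min\{\#\pa X\mid X\text{ admissible}\}. \]
\end{defi}

Every admissible set contains a circuit, and every circuit is admissible. A circuit with $k$ edges has $k$ boundary vertices if it is a cycle, and $k-1$ otherwise. Hence $1\leq\kappa\leq g_0$, and
\[ d_0:=\min(g(G)-1,\kappa)=\min(g_0-1,\kappa). \]

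\begin{theo}\label{theo:main}
Let $G$ be any graph of type II.
\begin{enumerate}
\item We have $d(G)=\min(g(G)-1,\kappa(G))$.
\item There is an integer $m(G)\geq1$, depending only on $G$, such that for every irrational $\vec l$ there is $C>0$ with
\[ \NG(\eps)\sim C\,\eps^{d(G)/2}\,|\log\eps|^{m(G)-1}\qquad(\eps\to0^+). \]
\end{enumerate}
\end{theo}

The logarithms come from nested subgraphs which realize the minimum.

\begin{defi}
An admissible set $X$ is extremal if $\#\pa X=d_0$ or if $X$ is a cycle with $d_0+1$ edges. It is thin if every vertex of $\pa X$ has degree exactly $2$ in $X$. Let $r(G)$ be the largest number of terms of a chain $X_1\subsetneq X_2\subsetneq\cdots$ of extremal sets. Define $r'(G)$ in the same way with thin extremal sets.
\end{defi}

\begin{theo}\label{theo:log}
Let $G$ be simple and of type II. Then $m(G)\geq r'(G)$. We also have $m(G)\leq r(G)$ under the assumption
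\begin{quote}
{\rm (H)} no extremal set strictly contains a cycle with $d_0+1$ edges.
\end{quote}
\end{theo}

Assumption (H) holds if $\kappa\neq g_0-1$, and also if $r(G)=1$. If all degrees in $G$ are at most $3$, every admissible set is thin. This gives the

\begin{coro}\label{coro}
The asymptotics \eqref{conj1} hold for every simple graph of type II with $r(G)=1$. For simple graphs of type II and maximal degree $3$, they hold if and only if $r(G)=1$, and $m(G)=r(G)$ whenever $\kappa\neq g_0-1$.
\end{coro}

We do not obtain a formula for $m(G)$ which is valid for all graphs.

\section{Counting resonances}

The letters $c,C$ and the signs $\lesssim,\asymp$ refer to positive constants independent of $\eps$ and of the small parameter $\delta=2^{-L}$, where $L$ is a large integer. Tori carry their Haar probability measure, denoted by $\vol$. By an eigenfunction of a compact graph we always mean one with eigenvalue $1$.

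\subsection{The resonance equation}\label{sec:eq}

Each edge $e$ has two half-edges $h,\bar h$, and each lead has one. Let $H_v$ be the set of half-edges at $v$, and let $\nu$ be the number of leads. Put
\[ \cV_v=\Big\{(u_v,(p_h)_{h\in H_v})\in\R\times\R^{H_v}\ \Big|\ \sum p_h=0\Big\},\qquad \cV=\prod_v\cV_v, \]
so that $\dim\cV=2n+\nu$. For $x\in\cV\otimes\C$ and $h\in H_v$, put $z_h=p_h+iu_v$ and $\tilde z_h=p_h-iu_v$. Then $|x|^2:=\sum|z_h|^2=\sum|\tilde z_h|^2$. For $\theta\in\C^E$ define
\[ (M(\theta)x)_h=\tilde z_h+e^{i\theta_e}z_{\bar h}\quad(h\text{ in the edge }e),\qquad (M(\theta)x)_h=\tilde z_h\quad(h\text{ a lead}). \]
A solution of $u''+k^2u=0$ with Kirchhoff conditions has values $u_v$ and outgoing derivatives $kp_h$. Thus $k\neq0$ is a resonance exactly when $\det M(k\vec l)=0$.

In the coordinates $\tilde z$ we have $M={\rm Id}-U$. Here $U(\theta)$ is a constant unitary matrix multiplied on the left by the diagonal matrix with entries $e^{i\theta_e}$ on the edges and $0$ on the leads. This is the usual scattering description \cite{BK13}.

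Let $\theta$ be real, $|\tau|\leq1$, $|x|=1$ and $M(\theta+i\tau\vec l)x=0$. Comparing the two expressions for $|x|^2$ gives $\tau\leq0$ and
\begin{equation}\label{energy}
\sum_{\rm leads}|z_h|^2=\sum_{e}(e^{-2\tau l_e}-1)(|z_h|^2+|z_{\bar h}|^2)\asymp|\tau| .
\end{equation}
For real $\theta$ the matrix $U(\theta)$ is a contraction. So $Ux=x$ implies
\begin{equation}\label{HF}
U^*x=x,\qquad \langle\pa_{\theta_e}U\,x,x\rangle=i(|\tilde z_h|^2+|\tilde z_{\bar h}|^2).
\end{equation}

Put $A(\theta)x=(M(\theta)x,(z_h)_{h\ {\rm lead}})$ and
\[ \Omega_\delta=\Omega_\delta(G)=\{\theta\in T^E\mid |A(\theta)x|\leq\delta\text{ for some unit vector }x\}. \]
Since $|A(\theta)\bar x|=|A(\theta)x|$, we may take $x$ real. We have $\Omega_0=W_G$, and the $\delta'$-neighborhood of $\Omega_\delta$ lies in $\Omega_{\delta+C\delta'}$. For admissible $X$, the notation $\Omega_\delta(X)\subset T^X$ refers to the graph $X$ with one lead at each vertex of $\pa X$.

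For a graph without leads, $U(\theta)$ is unitary and $U(\theta+s{\bf1})=e^{is}U(\theta)$, where ${\bf1}=(1,\dots,1)$. This gives an estimate of Wegner type:
\begin{quote}
(W) On each circle $\theta+\R{\bf1}$, the points where $|Mx|\leq\delta$ for some unit vector $x$ form a set of measure $O(\delta)$.
\end{quote}
It remains true, uniformly in $\psi\in\R$, if the condition $\sum p_h=0$ at one vertex is replaced by $\cos\psi\sum p_h=u_v\sin\psi$, since $U$ is still unitary. Applied to $\Gamma$, it gives $\vol\Omega_\delta\lesssim\delta$.

\subsection{The form of the asymptotics}

\begin{prop}\label{prop:shape}
The limit $\NG(\eps)$ exists. Either it vanishes for small $\eps$, or $\NG(\eps)\sim C\eps^a|\log\eps|^b$ with $a$ rational and $b$ a nonnegative integer.
\end{prop}

\begin{demo}
Let $\eps$ range over a bounded interval, and let $n_\eps(\theta)$ be the number of zeros of $k\mapsto\det M(\theta+k\vec l)$ in $[0,1)+i[-\eps,0]$. This entire function tends to $1$ as $\Im k\to+\infty$, so $n_\eps$ is finite. It is bounded by compactness. The sets $\{(\eps,\theta)\mid n_\eps(\theta)\geq j\}$, with $\theta\in[0,2\pi]^E$, are bounded and subanalytic. In particular $n_\eps$ is Riemann integrable. The number of resonances to be counted is $\int_0^Kn_\eps(\sigma\vec l)\,d\sigma+O(1)$, so Weyl's equidistribution theorem gives
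\[ \NG(\eps)=\sum_{j\geq1}\vol\{n_\eps\geq j\}. \]
By the theorem of Comte, Lion and Rolin \cite{CLR00}, the volume of the fibers of a bounded subanalytic family is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms. Such functions of one variable have convergent Puiseux expansions at $0^+$. So, near $0$, $\NG(\eps)$ is a polynomial in $\log\eps$ whose coefficients are convergent Puiseux series. Take its leading term.
\end{demo}

\subsection{Comparison with a volume}

\begin{prop}\label{prop:comp}
We have $\delta\,\NG(\delta^2)\lesssim\vol\Omega_{C\delta}$. If $\cK\subset T^E$ is compact and $\dim\ker A\leq1$ on $\cK$, then $\vol(\cK\cap\Omega_\delta)\lesssim\delta\,\NG(C\delta^2)$.
\end{prop}

\begin{demo}
Let $\sigma+i\tau$ be a resonance with $|\tau|\leq\delta^2$. By \eqref{energy}, $\sigma'\vec l\in\Omega_{C\delta}$ whenever $|\sigma'-\sigma|\leq\delta$. These intervals have bounded overlap, and equidistribution gives the first claim.

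For the second, we argue as in \cite{CT18}. Enlarge $\cK$ to a finite union of cubes. For small $\delta$, each point $\theta\in\cK\cap\Omega_\delta$ is near some $\theta^0\in\cK\cap W_G^o$. By \eqref{energy}, $\ker M(\theta^0)=\ker A(\theta^0)$. By \eqref{HF}, the eigenvalue $1$ of $U(\theta^0)$ is algebraically simple, and its holomorphic continuation $\lambda$ satisfies $\vec l\cdot\nabla\lambda\neq0$.

If $|x|=1$ and $|A(\theta)x|\leq\delta$, then $\lambda(\theta)=1+O(\delta)$ and $x$ is within $O(\delta)$ of the corresponding eigenvector. So $\lambda(\theta+k\vec l)=1$ for some $k=O(\delta)$, with eigenvector $x+O(\delta)$. Its components on the leads are $O(\delta)$, and \eqref{energy} gives $\Im k=O(\delta^2)$. Thus every $\sigma\geq1$ with $\sigma\vec l\in\cK\cap\Omega_\delta$ is within $C\delta$ of a resonance with $|\tau|\leq C\delta^2$. We conclude by equidistribution.
\end{demo}

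\section{The bound $d(G)\leq d_0$}\label{sec:dim}

\subsection{A base point}

We adapt a construction of \cite{CdV15,CT18}. Let $\gamma$ be a circuit. Let $F$ be the union of $\gamma$ and some disjoint paths containing no leaf, each of which meets $\gamma$ exactly at its initial vertex. Give the edges of $F$ length $2\pi$, except that pendant edges of $\gamma$ have length $\pi/2$. Give all other edges a small length $\ell$. Let $\theta^0$ be the resulting point of $T^E$. Sine waves along $\gamma$ define an eigenfunction $u^0$ which is supported on $\gamma$ and vanishes at all vertices other than leaves.

For small $\ell$ there is a unique solution $\varphi$ of $\varphi''+\varphi=0$ on $E\setminus F$ which equals $1$ on $V(F)$ and satisfies the Kirchhoff conditions elsewhere. It is close to $1$, hence strictly concave on each edge, so it has no minimum outside $V(F)$. Therefore $\varphi\geq1$, and its derivatives pointing away from $V(F)$ are positive.

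Let $w$ be a continuous solution of $w''+w=0$ on $\Gamma$ which satisfies the Kirchhoff conditions at the leaves and outside $V(F)$. It takes a common value $a$ at the vertices of $F$ other than leaves, and
\begin{equation}\label{aphi}
w=a\varphi\ \text{ outside }F,\qquad a=0\ \text{ if $\gamma$ is a path.}
\end{equation}
If $w$ is an eigenfunction vanishing on $V_0$, then $a=0$, and the Kirchhoff conditions along $F$ make $w$ a multiple of $u^0$. So $\theta^0\in W_G^o$, and $W_G=W_G^o$ near $\theta^0$.

Take for $F=\gamma$ a shortest cycle. The subtorus $\{\theta_e=0\text{ for }e\in\gamma\}$ lies in $W_G$, so $d(G)\leq g_0-1$.

\subsection{The bound $d(G)\leq\kappa$}

\begin{lemm}\label{lemm:prune}
If $X\subset E$ contains a circuit, then $\#\pa X\geq\kappa$.
\end{lemm}

\begin{demo}
If a boundary vertex has degree $1$ in $X$, delete its edge. This removes one boundary vertex, creates at most one, and preserves the circuit. The process ends with an admissible set.
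\end{demo}

We may assume $\kappa\leq g_0-1$. Choose $X$ admissible with $\#\pa X=\kappa$, and a circuit $\gamma\subset X$. Suppose that $S\subset V$ meets every path in $X$ from $V(\gamma)$ to $\pa X$. Add to $\gamma$ all edges at the vertices which can be reached from $V(\gamma)$ in $X$ while avoiding $S$. The resulting set has its boundary in $S$, so $\#S\geq\kappa$. By Menger's theorem, $X$ contains $\kappa$ disjoint paths, possibly reduced to points, from $V(\gamma)$ to $\pa X$. We use them to define $F$. Their end points are all the vertices of $\pa X$.

Let $\cV_X$ be the space of real data $(u_v,p_h)$ on the compact graph $X$, with $\sum p_h=0$ at every vertex and $u_v=0$ on $\pa X$. Its dimension is $2\#X-\kappa$. Choose one half-edge $h$ in each edge and put
\[ \Phi:T^X\times\cV_X\to\C^X,\qquad \Phi_e(\theta,x)=e^{i\theta_e}z_h+\overline{z_{\bar h}} . \]
We claim that $d\Phi$ is onto at $(\theta^0,u^0)$.

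Suppose that $\Im\sum_e\bar\beta_e\,d\Phi_e=0$. On each edge let $w$ be the real solution with $z_h(w)=e^{-i\theta^0_e}\beta_e$. Then
\[ \Im\sum_e\bar\beta_e\Phi_e(\theta^0,x)=\sum_v\sum_{h}\big(p_h(w)\,u_v-w_h\,p_h\big), \]
where $h$ runs over the half-edges of $X$ at $v$ and $w_h$ is the value of $w$ at the origin of $h$. This vanishes on $\cV_X$. So $w$ is continuous and satisfies the Kirchhoff conditions outside $\pa X$, and \eqref{aphi} holds on $X$.

The derivative in $\theta_e$ gives $\Re\big(\overline{z_h(w)}z_h(u^0)\big)=0$. Hence $p_h(w)=0$ for all half-edges of $\gamma$. If $\gamma$ is a cycle, it has a vertex on none of the $\kappa$ paths. This vertex has degree at least $3$ in $X$, and its Kirchhoff condition gives $a=0$. So in all cases $w$ vanishes on $\gamma$ and outside $F$. The Kirchhoff conditions along each path, starting from $\gamma$, now give $w=0$. This proves the claim.

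Thus $\Phi^{-1}(0)$ has dimension $\#X-\kappa$ near $(\theta^0,u^0)$. Its points give eigenfunctions of $\Gamma$ vanishing on $V_0$, whatever the lengths outside $X$. In particular, near this point its projection to $T^X$ has fibers of dimension one. Therefore $\dim W_G^o\geq n-\kappa-1$.

\section{Upper bounds for the volume}

\begin{prop}\label{prop:upper}
If $G$ is of type II, then $\vol\Omega_\delta\lesssim\delta^{d_0+1}L^C$.
\end{prop}

If there is a loop, then $d_0=0$ and this follows from (W). We assume from now on that there is none. We sort approximate eigenfunctions by the sizes of their amplitudes, and bound the contribution of each class by a product of operator norms, one for each vertex.

\subsection{Decomposition by amplitudes}

If $v$ is not a leaf, put $\Sigma_v=\sum_{h\in H_v}1/p_h$ and $\Pi_v=\Sigma_v\prod_{h\in H_v}p_h$. The polynomial $\Pi_v$ is not zero on $\cV_v$, because $\#H_v\geq3$. Call $x\in\cV$ {\it regular} if
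\[ \delta^{|\alpha|}|\pa^\alpha P(x)|\leq C_1|P(x)|\quad\text{for every multi-index }\alpha, \]
whenever $P$ is one of the $u_v$, or one of the $p_h,\Pi_v$ at a vertex other than a leaf. This implies $|P(x)|\gtrsim\delta^{\deg P}$. For $C_1$ large, the regular points fill at least half of every ball of radius $\delta$. Indeed, after rescaling to the unit ball, this follows from the compactness of the set of polynomials of bounded degree and supremum $1$.

If $\theta\in\Omega_\delta$, a tube of radius $\delta$ around a segment shows that the regular $x$ with $|x|\asymp1$ and $|A(\theta)x|\leq C\delta$ have measure $\gtrsim\delta^{2n+\nu-1}$. Such an $x$ has the following properties:
\begin{itemize}
\item $\delta\lesssim|z_h|\lesssim1$ for all $h$, and $|z_h|\asymp\delta$ on the leads;
\item $|z_h|-|z_{\bar h}|=O(\delta)$ on every edge;
\item at a vertex other than a leaf, the two largest $|z_h|$ are comparable, because $\sum p_h=0$.
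\end{itemize}
Arrange $\delta$, $1$ and the $|z_h|$ in increasing order, and cut this list wherever a ratio of consecutive terms exceeds a large constant. Replace each group by a comparable power of $2$, using $\delta$ for the first group and $1$ for the last. We get scales $\rho_h\asymp|z_h|$, with $\rho_h=\rho_{\bar h}=:\rho_e$ on the edges and $\rho_h=\delta$ on the leads. At every vertex other than a leaf the largest scale occurs at least twice. So the sets
\[ X_t=\{e\mid\rho_e>2^{-t}\},\qquad t=1,\dots,L, \]
are admissible. We call an increasing sequence of $L$ admissible sets, with repetitions allowed, a {\it flag}. A flag determines $\rho$, and there are at most $(L+1)^n$ flags.

Given $x$, the condition $|A(\theta)x|\leq C\delta$ confines $\theta_e$ to an arc of length $O(\delta/\rho_e)$. Put $y_h=u_v^2+p_h^2$. Fubini's theorem gives
\begin{equation}\label{KR}
\vol\Omega_\delta\lesssim\delta\sum_{\rm flags}I(\rho),\qquad
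I(\rho)=\delta^{-\nu}\int_{\prod\cB_v}\prod_eK_e(y_h,y_{\bar h})\,dx .
\end{equation}
Here $\cB_v$ is the set of regular points of $\cV_v$ with $y_h\asymp\rho_h^2$, and
\[ K_e(y,y')=(\delta\rho_e)^{-1}{\bf1}_{|y-y'|\leq C\delta\rho_e}. \]

\subsection{Estimates at one vertex}

Let $\eta_v$ and $R_v$ be the smallest and the largest scale at $v$. On $\cB_v$ we have $|u_v|\lesssim\eta_v$ and $\min|p_h|\lesssim\eta_v$. If $v$ is not a leaf, let $j_v(x)$ be the least integer $j\geq0$ such that
\[ |u_v|\geq2^{-j}\eta_v,\qquad\min|p_h|\geq2^{-j}\eta_v,\qquad|\Sigma_v|\geq2^{-j}/\eta_v . \]
On $\cB_v$ we have
\begin{equation}\label{jbound}
j_v\lesssim1+\log(\eta_v/\delta).
\end{equation}
Only $\Sigma_v$ needs an argument. Regularity gives $|\nabla\Sigma_v|\lesssim|\Sigma_v|/\delta$. If $\max|p_h|\geq2\min|p_h|$, then $|\nabla\Sigma_v|\gtrsim\eta_v^{-2}$. Otherwise all $|p_h|\lesssim\eta_v$, and we use $|\Pi_v|\gtrsim\delta^{\#H_v-1}$.

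Now orient the edges and the leads. Let $R_v^-$ and $R_v^+$ be the largest scales of the incoming and of the outgoing half-edges at $v$, or $\eta_v$ if there are none. Put
\[ \omega_v=\eta_v\big/\sqrt{R_v^-R_v^+}. \]
For $\cB\subset\cB_v$, let $\|\cB\|$ be the norm on $L^2(dy_{\rm in})\times L^2(dy_{\rm out})$ of the bilinear form
\[ (f,f')\mapsto\int_{\cB}f(y_{\rm in})f'(y_{\rm out})\,dx_v . \]
A function of no variables is a scalar.

\begin{lemm}\label{lemm:vertex}
\begin{enumerate}
\item If $v$ is a leaf, or has both incoming and outgoing half-edges, then $\|\cB_v\|\lesssim\omega_v$.
\item Otherwise $\|\{j_v\leq j\}\|\lesssim(1+j)^C\omega_v$.
\item If $v$ is not a leaf and has exactly one incoming or exactly one outgoing half-edge, then $\|\{j_v\geq j\}\|\lesssim(R_v/\eta_v)^C2^{-cj}$.
\end{enumerate}
\end{lemm}

\begin{demo}
We drop the index $v$ and write $D$ for the degree.

1. For a leaf the image of $dx$ has density $y^{-1/2}$, whose $L^2$ norm on $y\asymp\rho^2$ is bounded. Otherwise let $S$ be either of the two groups of half-edges, with $k$ elements and largest scale $R_S$. For $f$ supported in $\{y_h\asymp\rho_h^2\}$, let $Tf(u,q)$ be the integral of $f((u^2+p_h^2)_{h\in S})$ over the slice $\sum_Sp_h=q$. By Cauchy--Schwarz in $(u,q)$, it suffices to prove
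\begin{equation}\label{T}
\int_{|u|\leq C\eta}\int|Tf|^2\,dq\,du\lesssim\frac{\eta}{R_S}\|f\|^2 .
\end{equation}
Put $W=\prod_S(|p_h|/\rho_h)^a$, with $a=0$ if $k=1$ and $a=1-\frac3{2k}$ if $k\geq2$. On the support of $f$,
\begin{equation}\label{W1}
\int_{\rm slice}W^{-1}\lesssim R_S^{-1}\prod_S\rho_h .
\end{equation}
This is trivial if $k=1$. If $R_S/\eta$ is large, the half-edge of largest scale has $|p_h|\asymp R_S$; we eliminate this variable and use $a<1$ for the others. In the remaining case all scales in $S$ are comparable. After rescaling, the integral is at most a convolution of $k$ functions $|p|^{-a}{\bf1}_{|p|\leq C}$. They belong to $L^{k/(k-1)}$, so the convolution is bounded by Young's inequality.

Next, since $dp_h=dy_h/2|p_h|$,
\begin{equation}\label{W2}
\iint|f|^2W\,dp\,du\lesssim\frac1{\prod_S\rho_h}\int|f|^2\int\prod_S\Big(\frac{y_h-u^2}{\rho_h^2}\Big)^{\frac{a-1}2}du\,dy\lesssim\frac{\eta\,\|f\|^2}{\prod_S\rho_h}.
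\end{equation}
The inner integral is over $|u|\leq C\eta$, $u^2<\min y_h$. It is $O(\eta)$ by H\"older's inequality, because $k(1-a)/2\leq3/4$. Cauchy--Schwarz on each slice, with \eqref{W1} and \eqref{W2}, gives \eqref{T}.

2. The norm is the $L^2$ norm of the density of the image of $dx$ under $x\mapsto y$. This quadratic map has Jacobian ${\rm const}\cdot u\,\Pi$, and a point has at most $2^D$ nondegenerate preimages. So the square of the norm is at most $C\int dx/|u\,\Pi|$.

The integral in $u$ is $O(1+j)$. The $p_h$ lie in $O((1+j)^D)$ dyadic boxes $|p_h|\asymp\pi_h$, and each box has $\pi_{\min}/\pi_{\max}\lesssim\eta/R$. On a box, $4^{-j}\lesssim\pi_{\min}|\Sigma|\lesssim1$. Decompose this quantity dyadically and apply Lemma \ref{lemm:sub}. We get $\int dp/|\Pi|\lesssim(1+j)^2\pi_{\min}/\pi_{\max}$ on each box. This suffices, since $\omega^2=\eta/R$.

3. By scaling we may assume $R=1$. Let $f$ depend on the single variable $y_1$, and let $W$ be the weight of the other group. By Cauchy--Schwarz and \eqref{W2}, it suffices to show
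\[ \int_{j_v\geq j}|f(y_1)|^2W^{-1}dx\lesssim\eta^{-C}2^{-cj}\|f\|^2 . \]
Use polar coordinates on $\cV_v$. The radius is $\asymp1$, and the radial integral of $|f|^2$ is $O(\eta^{-2}\|f\|^2)$. The direction lies in a set where the nonzero homogeneous polynomial $u\,\Pi\prod p_h$ is $O(2^{-j}/\eta)$. This set has measure $O((2^{-j}/\eta)^c)$. Since $\prod_{h\neq1}|p_h|^{-a}$ belongs to $L^{1+c}$ of the sphere, H\"older's inequality concludes.
\end{demo}

\subsection{Acyclic orientations}

Suppose that the orientation has no directed cycle, and list the vertices in a compatible order. Then $I(\rho)$ is a matrix coefficient of a product of operators. Each factor is a vertex operator or a kernel $K_e$, tensored with an identity. The $K_e$ are bounded on $L^2(dy)$ by Schur's test, and each lead contributes the vector $\delta^{-1}{\bf1}_{[0,C\delta^2]}$, of bounded norm. Hence the part of $I(\rho)$ coming from a product of sets $\cB'_v\subset\cB_v$ is at most
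\begin{equation}\label{prod}
C\prod_v\|\cB_v'\| .
\end{equation}
This is an operator version of the generalized Cauchy--Schwarz inequality of \cite{Fi92}.

Call a vertex a {\it pole} of $X$ if its edges in $X$ are all incoming or all outgoing. Define the {\it weight} $\wt(X)$ by counting $1/2$ for each pole in $\pa X$ and $1$ for each other vertex of $\pa X$. The number $\log_2(R_v^+/\eta_v)$ counts the indices $t$ such that $v\in\pa X_t$ and $v$ has an outgoing edge in $X_t$, and similarly for $R_v^-$. Therefore
\begin{equation}\label{weight}
\prod_v\omega_v=2^{-\sum_t\wt(X_t)},\qquad I(\rho)\lesssim L^C\,2^{-\sum_t\wt(X_t)},
\end{equation}
where the second statement uses \eqref{jbound} and Lemma \ref{lemm:vertex}.

We need one variant. Let $v$ carry a pendant edge $e$. Integrating $K_e$ in the variable of the leaf gives $O(1/\rho_e)=O(1/\eta_v)$. Use $u_v$ and the $p_h$ of the other half-edges as coordinates on $\cV_v$. For fixed $u_v$, which ranges over an interval of length $O(\eta_v)$, the density in $y$ is bounded by a product of functions $(y_h-u_v^2)^{-1/2}$. By regularity, each has $L^2$ norm $O(\sqrt L)$. We may therefore {\it open} $v$, that is, split it into separate end points. The second statement of \eqref{weight} then holds for any orientation which is acyclic after the splitting, provided that $v$ is not counted in the weights.

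\subsection{The case of simple graphs}

\begin{lemm}\label{lemm:pend}
Let $P\subset E$ be nonempty with $\pa P\subset\{v\}$. If no admissible subset of $P$ has a single boundary vertex, then $P$ is a pendant edge at $v$.
\end{lemm}

\begin{demo}
By connectedness $\pa P=\{v\}$. Since $P$ is not admissible, exactly one edge $vv'$ of $P$ meets $v$. If $v'$ were not a leaf, deleting this edge would leave an admissible set with boundary $\{v'\}$.
\end{demo}

A {\it lasso} is a cycle with $d_0+1$ edges together with a pendant edge attached at a vertex of degree $3$ in $G$. A lasso is extremal, so there is none under (H). By \eqref{KR} and \eqref{weight}, the next lemma proves Proposition \ref{prop:upper} for simple graphs.

\begin{lemm}\label{lemm:orient}
Let $G$ be simple. For every flag there is an acyclic orientation, with one vertex opened if some $X_t$ is a lasso, such that $\wt(X_t)\geq d_0$ for all $t$. Under {\rm(H)}, we can also have $\wt(X_t)\geq d_0+1/2$ whenever $X_t$ is not extremal.
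\end{lemm}

\begin{demo}
{\it Construction.} We enlarge an oriented set $Y$ step by step, as in an ear decomposition, starting from $Y=\emptyset$. If some $X_t$ is a lasso, its cycle lies in $X_1$. In that case we open the vertex carrying the pendant edge and start instead from this cycle, oriented cyclically.

Let $X$ be the first set of the flag not contained in $Y$. Take a maximal path in $X\setminus Y$ whose inner vertices are not in $V(Y)$. There are two possibilities. The first is that each end is a leaf or belongs to $V(Y)$.
\begin{itemize}
\item[(A)] Add the path, oriented from one end to the other in a direction which creates no directed cycle.
\end{itemize}
Otherwise, by maximality and admissibility, $X\setminus Y$ contains a cycle $\gamma$ with at most one vertex in $V(Y)$. Let $v$ be that vertex if it exists, and otherwise a vertex of $\gamma$ with the largest $\eta_v$. Put $\gamma'=V(\gamma)\setminus\{v\}$. Call $X_t\supset\gamma$ {\it special} for $\gamma$ if $\#\gamma=d_0+1$, if $\gamma'\subset\pa X_t\subset V(\gamma)$, and if some edge of $X_t\setminus\gamma$ meets $\gamma'$.
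\begin{itemize}
\item[(B)] If no set is special, choose $s\in\gamma'$ with the largest $\eta_s$. Add $\gamma$, with both arcs oriented from $v$ to $s$.
\item[(C)] Otherwise let $X^*$ be the first special set, and let $ss'\in X^*\setminus\gamma$ with $s\in\gamma'$. Since $\gamma$ is a shortest cycle, $s'\notin V(\gamma)$. Orient the two arcs and $ss'$ all from $v$ towards $s'$, or all the other way, so as to create no directed cycle. Extend to any acyclic orientation of $X^*$, and put $Y=X^*$. No vertex of $\gamma'$ is a pole of $X^*$.
\end{itemize}
When $Y=X_L$, extend the orientation to $G$. Note that the sets $\gamma'$ of different steps are disjoint.

{\it Weights.} Fix $t$. If $\pa X_t$ contains no pole, then $\wt(X_t)=\#\pa X_t\geq\kappa$, except that the cycle of a lasso has weight $d_0$. The claims follow in this case.

Suppose that $\pa X_t$ contains a pole. Then a cycle used in a step (B) or (C) satisfies
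\begin{equation}\label{star}
\gamma\subset X_t,\qquad\gamma'\subset\pa X_t .
\end{equation}
If a step (C) jumped over $X_t$, we take the cycle of that step. If not, $X_t$ is one of the sets $Y$. Then each pole $z\in\pa X_t$ was first reached as $v$ or $s$ in a step (B), or as $v$ in a step (C). In each case $\eta_{z'}\leq\eta_z\leq2^{-t}$ for all $z'\in\gamma'$, so $z$ lies on a cycle satisfying \eqref{star}.

The set $\gamma'$ contains at most one pole, so it contributes at least $\#\gamma-3/2$. This is enough if $\#\gamma\geq d_0+2$. Let $\#\gamma=d_0+1$, so that $\kappa\geq d_0\geq2$. There are three cases.

(i) $\pa X_t\not\subset V(\gamma)$. Then $\wt(X_t)\geq d_0$. Assume (H). If $X_t$ was jumped over, then $\pa X^*=V(\gamma)$, so $v\in\pa X_t$ adds at least $1/2$. If not, take a vertex of $\pa X_t\setminus V(\gamma)$. Either it is not a pole, or it lies on a second cycle satisfying \eqref{star}, which supplies two vertices of $\pa X_t\setminus\gamma'$. In all cases $\wt(X_t)\geq d_0+1/2$.

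(ii) $X_t$ is special for $\gamma$. Then $X_t\supset X^*$, the only pole in $\pa X_t$ is $v$, and $\wt(X_t)=d_0+1/2$.

(iii) Otherwise Lemma \ref{lemm:pend} shows that $X_t\setminus\gamma$ is empty or is a pendant edge at $v$. In the first case $X_t$ is extremal and has weight $d_0$. In the second, $X_t$ is not a lasso, because its boundary contains a pole, so $v\in\pa X_t$. If $v$ is a pole, we reverse the pendant edge. This creates no directed cycle and lowers no weight. Now $\wt(X_t)\geq d_0+1/2$.
\end{demo}

\subsection{The case of multiple edges}

Here $d_0=1$. We prove $\vol\Omega_\delta\lesssim\delta^2L^C$ for all graphs without loops, by induction on $n$. A graph without circuits has no flag, so the bound is trivial for it.

{\it Reduction at a cut vertex.} Suppose that $P\neq E$ is admissible and $\pa P=\{v\}$. Let $G'$ be $G$ with $P$ replaced by a pendant edge at $v$. If $v$ then has degree $2$, only the sum of the lengths of its two edges matters, and we may merge them. The induction hypothesis applies to $P$ and to $G'$.

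Let $\theta=(\theta_P,\theta')\in\Omega_\delta$, with a real unit vector $x$. Put $\zeta=iu_v+\sum p_h$, where the sum is over the half-edges of $P$ at $v$. Let $x_P$ be the data of $x$ on $P$. Let $x'$ be the remaining data, together with $z_h=\zeta$ on the new pendant edge. Choose dyadic numbers
\[ a\asymp\delta+|x_P|,\qquad a'\asymp\delta+|x'|,\qquad b\asymp\delta+|\zeta| . \]
There are $O(L^3)$ choices. Since $\max(a,a')\asymp1$, we have $b\lesssim aa'$. In a net of the circle with spacing $\asymp\delta/b$, choose $\psi$ such that $|\Re(e^{i\psi}\zeta)|\lesssim\delta$.

If the pendant edge has length $\psi'$ with $|\psi'-\psi|\leq\delta/b$, then $(\psi',\theta')\in\Omega_{C\delta/a'}(G')$. So the volumes of the sets of possible $\theta'$, summed over the net, are at most $C(b/\delta)\vol\Omega_{C\delta/a'}(G')$.

On the other side $\theta_P\in\Omega_{Cb/a}(P)$. The circles $\theta_P+\R{\bf1}$ which meet this set have total volume $\lesssim(a/b)\vol\Omega_{C'b/a}(P)$. For fixed $\psi$, (W) confines $\theta_P$ to a set of measure $O(\delta/a)$ on each circle. Altogether, the triple $(a,a',b)$ contributes at most
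\[ C\vol\Omega_{C'b/a}(P)\,\vol\Omega_{C\delta/a'}(G')\lesssim\Big(\frac{b\delta}{aa'}\Big)^2L^C\lesssim\delta^2L^C . \]

{\it The remaining graphs.} Now every admissible $X\neq E$ has $\#\pa X\geq2$, hence weight at least $1$ in any orientation. By \eqref{weight}, we need only consider the case where $E$ is admissible and $V_0=\{v_0\}$. If $v_0$ has two distinct neighbors, orient the edges by an order which puts $v_0$ between them.

Otherwise $v_0$ is joined by $D\geq2$ edges to a single vertex $v$. By Lemma \ref{lemm:pend}, the rest of $\Gamma$ is empty or is a pendant edge at $v$. If there is a pendant edge, open $v$ and give opposite directions to two edges of $X_1$ at $v_0$. Then all weights are at least $1$.

{\it Two vertices joined by $D\geq3$ edges.} Let $u=u_v$, and let $p_i$ be the derivatives at $v_0$. The condition $|A(\theta)x|\leq\delta$ gives
\[ u=p_i\sin\theta_i+O(\delta),\qquad\sum p_i=O(\delta),\qquad\sum p_i\cos\theta_i=O(\delta), \]
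and two of the $|p_i|$ are $\asymp1$. Let $C'$ be large. If $|u|\leq C'\delta$, two of the $\sin\theta_i$ are $O(\delta)$, which gives a volume $O(\delta^2)$.

Otherwise put $t_i=\tan(\theta_i/2)$, $\alpha=\max|t_i|$ and $\beta=\max1/|t_i|$. By the symmetry $t_i\mapsto1/t_i$ we may assume $\alpha\geq\beta$. Then $\alpha\geq1$ and $|u|\asymp\min|\sin\theta_i|\asymp1/\alpha$. The relations $\sum p_i(1\mp\cos\theta_i)=O(\delta)$ become
\[ \Big|\sum t_i\Big|\lesssim\delta\alpha^2,\qquad\Big|\sum1/t_i\Big|\lesssim\delta\alpha(1+\beta). \]
Since $\delta\alpha\lesssim1/C'$, two of the $|t_i|$ are $\asymp\alpha$. The $t_i$ lie in $O(L^D)$ dyadic boxes. As $D\geq3$, each box has measure $\lesssim\alpha^{-2}\min(1,\beta)$ for $\prod dt_i/(1+t_i^2)$. By Lemma \ref{lemm:sub}, the two inequalities hold on a proportion $\lesssim\delta^2\alpha^2L(1+\beta)/\beta$ of the box. So each box contributes $O(\delta^2L)$. This completes the proof of Proposition \ref{prop:upper}.

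\subsection{Proof of Theorem \ref{theo:main}}

The set $W_G^o$ contains a compact piece of a submanifold of codimension $d(G)+1$. On a small compact neighborhood $\cK$ of this piece, we have $\dim\ker A\leq1$ and $\vol(\cK\cap\Omega_\delta)\gtrsim\delta^{d(G)+1}$. Proposition \ref{prop:upper} then gives $d(G)\geq d_0$, and Section \ref{sec:dim} gives equality. By Proposition \ref{prop:comp},
\[ \eps^{d(G)/2}\lesssim\NG(\eps)\lesssim\eps^{d(G)/2}|\log\eps|^C . \]
So $a=d(G)/2$ in Proposition \ref{prop:shape}. The exponent $b=m(G)-1$ does not depend on $\vec l$, by Appendix \ref{app:ind}.\hfill$\square$

\section{Bounds for $m(G)$}

In this section $G$ is simple and $d=d(G)=d_0\geq1$.

\subsection{The bound $m(G)\leq r(G)$}

Assume (H). Given a flag, let $\Lambda$ be the number of indices $t$ such that $X_t$ is not extremal. We shall prove
\begin{equation}\label{sharp}
I(\rho)\lesssim\delta^d(1+\Lambda)^C2^{-\Lambda/2}.
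\end{equation}
There are $O((1+\Lambda)^nL^{r(G)-1})$ flags with a given $\Lambda$. So \eqref{sharp} gives $\vol\Omega_\delta\lesssim\delta^{d+1}L^{r(G)-1}$, and Proposition \ref{prop:comp} gives the result.

Suppose first that the flag contains an extremal cycle. By (H) this is its only extremal set. Every vertex of a cycle is a boundary vertex, so $\log_2(\eta_v/\delta)\leq\Lambda$ for all $v\in V$. Then \eqref{sharp} follows from \eqref{jbound}, \eqref{prod} and Lemmas \ref{lemm:vertex} and \ref{lemm:orient}.

Otherwise let $E_1\subsetneq\dots\subsetneq E_k$ be the extremal sets of the flag. Each has $d$ boundary vertices and, by (H), girth at least $d+2$. Let $J$ be the set of vertices which are not leaves and belong to no $\pa E_i$. For $v\in J$ we have $R_v/\eta_v\leq2^\Lambda$.

\begin{lemm}\label{lemm:second}
Let $v^*\in J$. There is an acyclic orientation in which no vertex of $\pa E_i$ is a pole of $E_i$, for any $i$, and $v^*$ has exactly one incoming or exactly one outgoing half-edge.
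\end{lemm}

\begin{demo}
Regard the leads as edges ending at new vertices. Let $E_{k+1}$ be the whole graph, with empty boundary, and let $E_0=\emptyset$. We order the vertices by induction, and orient the edges upwards.

Suppose that $V(E_{i-1})$ is ordered, and put $B=\pa E_i\setminus V(E_{i-1})$. The other vertices of $\pa E_i$ belong to $\pa E_{i-1}$ and need no attention. Every cycle of $E_i$ has at least $\#B+2$ vertices. First insert the new vertices outside $B$ anywhere. Every vertex of $B$ not yet inserted lies on a path of $E_i$ whose ends are distinct and already inserted, and whose inner vertices are not. Insert these inner vertices monotonically between the ends, and repeat. No vertex of $B$ is then a pole.

At the stage where $v^*$ is new, we insert it after the other new vertices outside $B$, as follows. Continue each of its edges through $B$ until a vertex outside $B$ is reached. By the bound on cycles, these paths have disjoint interiors and do not return to $v^*$. If two of them have the same end, together they contain all of $B$. The others are then single edges, and no further coincidence of ends is possible. As there are at least three paths, the lowest or the highest end is reached by only one of them. Put $v^*$ just above that lowest end, or just below that highest end, and insert these paths first.
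\end{demo}

Split $I(\rho)$ according to $j=\max_{v\in J}j_v$ and to a vertex $v^*$ where this maximum is attained (take $j=0$ if $J=\emptyset$). In the orientations of Lemmas \ref{lemm:orient} and \ref{lemm:second}, the vertices outside $J$ fall under part 1 of Lemma \ref{lemm:vertex}. With \eqref{prod}, these two orientations give respectively the bounds
\[ C\delta^d(1+j)^C2^{-\Lambda/2}\qquad\text{and}\qquad C\delta^d(1+j)^C2^{C\Lambda-cj}. \]
Use the first for $j\leq C'\Lambda$ and the second for $j>C'\Lambda$, with $C'$ large. Summing over $j$ gives \eqref{sharp}.

\subsection{The bound $m(G)\geq r'(G)$}

We use a standard perturbation argument (compare \cite{Fr05,CdV15}).

\begin{lemm}\label{lemm:gen}
Let $X\subsetneq X^+\subset E$ and $\theta\in T^X$. For some $\theta'\in T^{X^+\setminus X}$, every eigenfunction of the compact graph $X^+$ at $(\theta,\theta')$ vanishes outside $X$.
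\end{lemm}

\begin{demo}
Choose $\theta'$ minimizing the multiplicity. The multiplicity is then locally constant in $\theta'$, so each solution of $Ux=x$ extends smoothly. Differentiate in $\theta_e$, for $e\notin X$, and use \eqref{HF}.
\end{demo}

Say that an extremal set $X$ has property $(P_i)$ if there is a compact $\cK\subset T^X$ such that
\begin{itemize}
\item at each point of $\cK$ and for each $b\in\pa X$, the eigenfunctions of $X$ vanishing at $b$ span at most a line;
\item $\vol(\cK\cap\Omega_\delta(X))\gtrsim\delta^{d+1}L^{i-1}$.
\end{itemize}
Suppose this holds, and let $X^+\supsetneq X$ be connected. By Lemma \ref{lemm:gen} and compactness, there is a compact $\cK'\subset T^{X^+}$ on which $X^+$ has multiplicity at most $1$, and whose slices above $\cK$ have volume bounded below. Taking $X^+=E$ (or $\cK'=\cK$ if $X=E$), Proposition \ref{prop:comp} shows that $(P_i)$ implies $m(G)\geq i$.

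It remains to prove that the $i$-th term of a chain of thin extremal sets has property $(P_i)$. Extremal sets are connected, since each component has at least $\kappa$ boundary vertices.

{\it The first term.} An extremal cycle clearly has $(P_1)$. Let $X^+$ be any other thin extremal set, and put $B=\pa X^+$. Erase the $d$ vertices of $B$. This gives coordinates $(\phi,\xi)$ on $T^{X^+}$, where $\phi$ lists the lengths of the merged edges and $\xi_b\in\R/2\pi\Z$ is the position of $b$ on its merged edge. The multiplicity depends only on $\phi$.

Fix a compact set of values of $\phi$ where the multiplicity is at most $1$, and let $Z$ be the part where it is $1$. By \eqref{HF}, $Z$ is a compact piece of a smooth hypersurface. The normalized eigenfunction $u_\phi$ takes at $b$ a value of the form $a_b(\phi)\sin(\xi_b-\xi_b^0(\phi))$, with $a_b\geq0$. Hence $|u_\phi(b)|\leq\delta$ for a set of $\xi_b$ of measure $\asymp\min(1,\delta/a_b)$. For a small compact neighborhood $\cK^+$ of $Z\times T^B$, we get
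\begin{equation}\label{slide}
\vol(\cK^+\cap\Omega_{C\delta}(X^+))\gtrsim\delta\int_Z\prod_{b\in B}\min(1,\delta/a_b)\,d\phi .
\end{equation}
Lemma \ref{lemm:gen}, applied to a circuit of $X^+$ carrying the sine wave $u^0$, gives a point of multiplicity $1$. So $Z$ can be chosen with positive area, and $X^+$ has $(P_1)$.

{\it The induction step.} Let $X\subsetneq X^+$ have $(P_i)$. Put $B_1=B\cap V(X)\subset\pa X$ and $B_2=B\setminus V(X)$, and assume first that $B_2\neq\emptyset$. Define $Z$ using a neighborhood of the projection of $\cK'$.

For small $\rho$, the points of $\cK'$ above $\cK\cap\Omega_\rho(X)$ have volume $\gtrsim\rho^{d+1}|\log\rho|^{i-1}$. At such a point, extension by zero gives an approximate eigenfunction of $X^+$ with error $O(\rho)$. Since the multiplicity is at most $1$, the point is within $O(\rho)$ of its normal projection $(\phi,\xi)\in Z\times T^B$, and the normalized extension is within $O(\rho)$ of $\pm u_\phi$. So $a:=\max_{B_2}a_b\lesssim\rho$, and $|u_\phi(b)|\lesssim\rho$ for $b\in B_1$. Therefore
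\[ \rho^d|\log\rho|^{i-1}\lesssim\int_Z{\bf1}_{a\leq C\rho}\prod_{b\in B_1}\min(1,\rho/a_b)\,d\phi . \]
Multiply by $(\delta/\rho)^d$ and sum over small dyadic $\rho\geq\delta$. The left side gives $\asymp\delta^dL^i$. On the right, use
\[ \frac\delta\rho\min\Big(1,\frac\rho{a_b}\Big)\leq\min\Big(1,\frac\delta{a_b}\Big),\qquad
\sum_{\rho\geq\max(\delta,a/C)}\Big(\frac\delta\rho\Big)^{\#B_2}\lesssim\prod_{b\in B_2}\min\Big(1,\frac\delta{a_b}\Big). \]
By \eqref{slide}, $X^+$ has $(P_{i+1})$.

{\it The case $B_2=\emptyset$.} Some vertex $v\in\pa X$ meets $X^+\setminus X$, and $v\notin B$ because $X^+$ is thin. So $\#\pa X>d$, and $X$ is a cycle, which must be the first term of the chain. By Lemma \ref{lemm:pend}, $X^+$ is a lasso. We check $(P_2)$ directly.

Give the two edges of the cycle at $v$ the lengths $\pi/2+\alpha$ and $-\pi/2+\beta$, the pendant edge the length $\psi$, and the $d-1$ other edges lengths $O(\delta)$, all modulo $2\pi$, with $\alpha,\beta,\psi$ small. When all these parameters vanish, an eigenfunction which vanishes at a point of $B$ is determined by its value at $v$. So the first condition of $(P_2)$ holds nearby.

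On the three edges at $v$, with coordinate $\xi$ starting from $v$, take the functions $\cos(\xi-s)/\cos s$ for $s=\alpha,\beta,\psi$. Continued by a sine wave on the other edges, they give a point of $\Omega_{C\delta}(X^+)$ as soon as
\[ \Big|\frac1{\cos\alpha}-\frac1{\cos\beta}\Big|\leq\delta,\qquad|\tan\alpha+\tan\beta+\tan\psi|\leq\delta . \]
The first quantity is $\asymp|\alpha^2-\beta^2|$, so these points have volume $\asymp\delta^{d-1}\cdot\delta L\cdot\delta$. This proves $(P_2)$ and completes the proof of Theorem \ref{theo:log}.

\section{Examples}

\subsection{Highly connected graphs}

Lemma \ref{lemm:prune} with $X=E$ gives $\kappa\leq\#V_0$. Suppose that $X$ is admissible and $\#\pa X<\min(g(G)-1,\#V_0)$. Then $X$ has a vertex outside $\pa X$, and some vertex of $V_0$ is outside $V(X)$, so $\pa X$ disconnects $\Gamma$. Hence \eqref{conj2} holds whenever $\Gamma$ is $\min(g(G)-1,\#V_0)$-connected. This covers the complete graphs and the cube.

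\subsection{The Petersen graph and the dodecahedron}

Let $V_0$ consist of a vertex $v$ and its three neighbors. Formula \eqref{conj2} predicts $d(G)=4$. But the edges which do not meet $v$ form an admissible set with three boundary vertices. So $d(G)\leq3$, and \eqref{conj2} fails for both graphs.

\subsection{Graphs without logarithms}

By Corollary \ref{coro}, \eqref{conj1} holds for the following simple graphs of type II.
\begin{itemize}
\item $\Gamma$ is $2$-connected and $\#V_0=1$. The only extremal set is $E$, and $\NG(\eps)\sim C\eps^{1/2}$.
\item $\kappa=g_0$. The extremal sets are the shortest cycles, and $\NG(\eps)\sim C\eps^{(g_0-1)/2}$. This includes the case $V_0=V$, and the complete graphs with $\#V_0\geq3$.
\end{itemize}

\subsection{The tetrahedron}

Call the vertices $1,2,3,4$. By the previous example, \eqref{conj1} holds if $\#V_0\neq2$. If $V_0=\{1,2\}$, then $d(G)=2$. The triangle $134$ and the complement of the edge $12$ are nested, thin and extremal. So $m(G)\geq2$, and $\NG(\eps)\gtrsim\eps|\log\eps|$.

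\subsection{Combs}

Take a path $v_1,\dots,v_k$. Attach a pendant edge to each $v_i$, a second pendant edge to $v_1$, and one lead to $v_k$. For $k=1$ this is the Y-graph of \cite{CT18}. We have $d(G)=1$, in agreement with \eqref{conj2}. There is exactly one extremal set with boundary $\{v_i\}$, made of the two branches at $v_i$ which avoid the lead. These $k$ sets are nested, so Corollary \ref{coro} gives
\[ \NG(\eps)\sim C\eps^{1/2}|\log\eps|^{k-1}. \]

\section{Open questions}

\begin{itemize}
\item Is there a combinatorial formula for $m(G)$ valid for all graphs? Theorem \ref{theo:log} leaves open the case of multiple edges, the case where (H) fails, and the contribution of extremal sets which are not thin.
\item What is the constant $C$ in Theorem \ref{theo:main}? The proof gives only its existence.
\end{itemize}

\appendix

\section{A sublevel estimate}

\begin{lemm}\label{lemm:sub}
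Let $D\geq3$, and let $Q=\prod_{i=1}^D\pm[\pi_i,2\pi_i]$ be a dyadic box. Uniformly in $Q$, $q\in\R$ and $b>0$, the set
\[ \Big\{p\in Q\ \Big|\ \sum p_i=q,\ \Big|\sum1/p_i\Big|\leq b/\pi_{\min}\Big\} \]
has $(D-1)$-dimensional measure $\lesssim b(1+|\log b|)\,\pi_{\max}^{-1}\prod\pi_i$.
\end{lemm}

\begin{demo}
Suppose that $\pi_{\max}\geq4\pi_{\min}$. Move the smallest coordinate and compensate with the largest. The derivative of $\sum1/p_i$ then has constant sign and size $\asymp\pi_{\min}^{-2}$, which gives the bound without the logarithm.

Otherwise we rescale to one of finitely many boxes. At a critical point of $\sum1/p_i$ on the hyperplane, all $|p_i|$ are equal. The Hessian $2\sum\dot p_i^2/p_i^3$ has rank at least $D-2$ on $\sum\dot p_i=0$. It has rank $D-1$ if $\sum p_i^3\neq0$, which is the case for $D=3$. So the rank is always at least $2$. By the Morse lemma with parameters, the function is locally $\pm s_1^2\pm s_2^2+\chi(s',q)$. For fixed $(s',q)$, the set where this is $O(b)$ has area $O(b(1+|\log b|))$. We conclude by compactness.
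\end{demo}

\section{Independence of the lengths}\label{app:ind}

Let $O_\eps\subset T^E$ be the set where $|M(\theta)x|\leq\eps$ for some unit vector $x$. It does not depend on $\vec l$. It suffices to prove
\[ \eps\,\NG(\eps)\lesssim\vol O_{C\eps},\qquad\vol O_\eps\lesssim\eps\,\NG(C\eps). \]
The first inequality is proved as in Proposition \ref{prop:comp}. The second follows by equidistribution from the next lemma, an elementary case of the passage from quasimodes to resonances \cite{TZ98}.

\begin{lemm}
Let $\theta$ be real and $0<s\leq1$. If $f(k)=\det M(\theta+k\vec l)$ has no zero in $|k|\leq2s$, then $\|M(\theta)^{-1}\|\lesssim1/s$.
\end{lemm}

\begin{demo}
The function $f$ and the cofactors belong to a fixed translation invariant space of exponential polynomials, of finite dimension $D$. Its elements $F$ solve a differential equation of order $D$, so $\sup_{|k|\leq s}|F|\asymp\sum_{j<D}s^j|F^{(j)}(0)|$ for bounded $s$. Hence doubling a disc of bounded radius multiplies $\sup|F|$ by at most a constant.

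Harnack's inequality for $\log(\sup_{|k|\leq2s}|f|/|f|)$ now gives $|f|\lesssim|f(0)|$ on $|k|\leq2s$. On the disc $|k-is/2|\leq s/4$ we have $\|U\|\leq e^{-cs}$, so $\|M^{-1}\|\lesssim1/s$. The cofactors are therefore $O(|f(0)|/s)$ on this disc, and by doubling also at $k=0$.
\end{demo}

\end{document}
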